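\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ad}{\mathrm{ad}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\begin{document}
\title{On Hard Lefschetz Solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
By a \emph{solvmanifold} we mean a quotient $G/\Gamma$ of a connected and
simply-connected solvable Lie group by a \emph{lattice}, that is, by a discrete
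co-compact subgroup. The group $G$ is \emph{completely solvable} if all
eigenvalues of $\ad\,X$ are real for every $X$ in its Lie algebra $\fg$.

Compact K\"ahler manifolds have three well-known properties: formality, the Hard
Lefschetz property, and evenness of the Betti numbers of odd degree.
Ib\'a\~nez, Rudyak, Tralle and Ugarte \cite{IRTU} asked which combinations of
these occur on symplectic manifolds. Bock \cite{Bock} concluded his study of
low-dimensional solvmanifolds by realising on solvmanifolds all possible
combinations but one. The open case is a solvmanifold that is Hard Lefschetz
and not formal. We show that it occurs.

\begin{Thm}\label{A}
Let $n\ge 10$, and let $b$ be even with $2\le b\le 2n-18$. Then there is a
$2n$-dimensional solvmanifold $G/\Gamma$ with $G$ completely solvable and
$b_1(G/\Gamma)=b$ which is not formal and carries an invariant symplectic form
with the Hard Lefschetz property.
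\end{Thm}

Simply-connected non-formal Hard Lefschetz manifolds were found by Cavalcanti
\cite{Cav} and by Cavalcanti, Fern\'andez and Mu\~noz \cite{CFM}, using blow-ups
and resolutions. In the table of non-simply-connected examples of Bazzoni,
Fern\'andez and Mu\~noz \cite[Table 1]{BFM}, the entry in question is the product
of Cavalcanti's manifold with $T^2$. It is the only entry that is not aspherical.

Bock observed that no example occurs among the six-dimensional solvmanifolds he
examined. For groups that are not completely solvable he needed assumptions on
the Betti numbers; see \cite{Mac,CM} for further six-dimensional computations.
Our second result holds for all groups, lattices and symplectic forms.

\begin{Thm}\label{B}
Let $G/\Gamma$ be a solvmanifold that is Hard Lefschetz for some symplectic form.
\begin{itemize}
\item[(i)] If $\dim G\le 10$, then $G/\Gamma$ is formal.
\item[(ii)] If $\dim G\le 6$ or if $[\fg,\fg]$ is abelian, then
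$G\cong\R^k\ltimes\R^m$ with a semisimple action.
\end{itemize}
\end{Thm}

Kasuya \cite{K1} proved that the quotients of $\R^k\ltimes\R^m$ with semisimple
action are formal, and Hard Lefschetz for every symplectic form. Andrada and
Garrone \cite{AG} proved that semisimplicity is necessary for the Hard Lefschetz
property if $k=1$ and $G$ is completely solvable, and they asked whether this is
true for all groups $\R^k\ltimes\R^m$. Theorem \ref{metab} below shows that it is.

We first fix the notions involved.

\subsection{Formality}
Differential graded algebras (DGAs) are real and graded commutative, and we omit
the wedge sign in products of forms. A DGA $A$ with minimal model
$\rho\colon\mathcal M\to A$ is \emph{formal} if there is a morphism
$\psi\colon\mathcal M\to(H^*(A),0)$ with $\psi^*=\rho^*$. A manifold is formal if
its de Rham algebra is.

Our obstruction is a matric Massey product in the sense of May \cite{May}. We
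prove the special case that we need.

\begin{Lemma}\label{massey}
Let $B$ be a DGA with $B^0=\R$. For $i\in\Z/3$, let $u_i,w_i\in B$ be closed
elements of positive even degree, and let $z_i\in B$ be homogeneous with
$$dz_i=u_{i+1}w_{i+2}-u_{i+2}w_{i+1},\qquad H^{|z_i|}(B)=0 .$$
Assume that $\sum_i u_iz_i$ is not exact. Then $B\otimes C$ is not formal for any
graded algebra $C$ with $C^0=\R$ and zero differential.
\end{Lemma}

\begin{proof}
Let $S$ be the free DGA on generators $\tilde u_i,\tilde w_i,\tilde z_i$ with the
same degrees and the same formulas for $d$, and let
$\varphi\colon S\to A:=B\otimes C$ be the obvious morphism. The element
$m=\sum\tilde u_i\tilde z_i$ is closed, because $dm$ is a determinant with two
equal rows.

Suppose that $A$ is formal, with $\rho,\psi$ as above. Since $S$ is a Sullivan
algebra, there is $\varphi'\colon S\to\mathcal M$ such that $\rho\varphi'$ is
homotopic to $\varphi$, see \cite[Proposition 12.9]{FHT}. Let
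$\pi\colon H^*(B)\otimes C\to H^*(B)$ be the algebra map that kills $C^{>0}$.
The morphism $\pi\psi\varphi'$ vanishes on the $\tilde z_i$ for degree reasons,
and hence on $m$. But it maps $m$ to $\pi\varphi^*[m]=[\sum u_iz_i]\neq0$.
\end{proof}

\subsection{Hard Lefschetz manifolds}
A closed symplectic manifold $(M^{2n},\omega)$ is \emph{Hard Lefschetz} if
multiplication by $[\omega]^{n-k}$ is an isomorphism $H^k(M)\to H^{2n-k}(M)$ for
all $k\le n$. We use the same term for a graded algebra with top degree $2n$ and
a chosen element of degree two. The condition says that multiplication by this
element and the operator $\deg-n$ belong to an $\mathfrak{sl}_2$-triple. It is
therefore inherited by tensor products.

\section{Solvmanifolds in general}\label{general}
Let $M=G/\Gamma$ be a solvmanifold. We recall the nilshadow of $\fg$, following
\cite[Sections 1 and 2]{K2}. The nilradical of $\fg$ has a vector space complement
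such that $(\ad\,X)_sY=0$ for all $X,Y$ in this complement, where the index $s$
denotes the semisimple part. Put $\ad_s(X)=(\ad\,X)_s$ on the complement and
$\ad_s=0$ on the nilradical. This defines a representation of $\fg$. The
\emph{nilshadow} $\fu$ is the vector space $\fg$ with the nilpotent Lie bracket
\begin{equation}\label{shadow}
[X,Y]_{\fu}=[X,Y]_{\fg}-\ad_s(X)Y+\ad_s(Y)X .
\end{equation}
Let $t\colon G\to\mathrm{Aut}(\fu)$ be the homomorphism with derivative $\ad_s$,
and put $T=t(\Gamma)$.

\begin{Thm}[{\cite[Theorem 1.8 and Appendix A]{Baues}, \cite[Sections 2--5]{K1},
\cite[Section 2]{K2}}]\label{model} $\,$
\begin{itemize}
\item[(i)] The group $t(G)$ is abelian and consists of semisimple maps. The
eigenvalues of $t(g)$ are those of $\mathrm{Ad}\,g$.
\item[(ii)] The Lie algebra $\fu$ has a rational form that is preserved by $T$.
\item[(iii)] There is a quasi-isomorphism from $A:=(\bigwedge\fu^*)^T$ to the
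de Rham algebra of $M$.
\item[(iv)] $\fu$ is abelian if and only if $G\cong\R^k\ltimes\R^m$ with a
semisimple action. In this case $M$ is formal, and it is Hard Lefschetz for
every symplectic form. \qed
\end{itemize}
\end{Thm}

Part (ii) expresses that the algebraic hull of $\Gamma$ is defined over $\Q$.
After a conjugation, its Levi factor, the Zariski closure of $T$, is defined over
$\Q$ as well.

For $\gamma\in\Gamma$, the map $\mathrm{Ad}\,\gamma$ preserves a lattice in the
nilradical of $\fg$ and is trivial modulo the nilradical
\cite[Theorem 2.12 and Corollary 3.5]{Rag}. So the eigenvalues of the elements of
$T$ are algebraic units.

\begin{Lemma}\label{det}
The elements of $T$ have positive determinant on every $t(G)$-invariant subspace
of $\fu$. If the subspace is also rational, they have determinant one.
\end{Lemma}

\begin{proof}
The first claim holds because $G$ is connected. In the rational case the
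determinant is a positive unit of $\Z$.
\end{proof}

Brackets of elements are from now on taken in $\fu$. Write
$\fu=\fu_0\oplus\fu_+$, where $\fu_0=\fu^T$ and $\fu_+$ is its $T$-invariant
complement. Both summands are rational and $t(G)$-invariant, and
$[\fu_0,\fu_+]\subset\fu_+$. The \emph{weights} of a $T$-module are the characters
that occur in its complexification. We put
$$W=Z(\fu)\cap[\fu,\fu],\qquad \fc=\fu_0\cap[\fu,\fu],\qquad
\fc_1=\fu_0\cap[\fu_+,\fu_+],$$
where $Z$ denotes the center.

\emph{For the rest of this section, assume that $M$ is Hard Lefschetz and has
dimension $2n\ge4$.} (In dimension two, $\fu$ is abelian.) We represent the
symplectic class by $\omega\in A^2$. Since $\omega^n\ne0$, this form is
non-degenerate on $\fu$, and $\fu_0\perp\fu_+$. It satisfies
\begin{equation}\label{closed}
\omega([X,Y],Z)+\omega([Y,Z],X)+\omega([Z,X],Y)=0 .
\end{equation}
In particular, the center of any subalgebra is orthogonal to its commutator.

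Let $\xi\mapsto\xi^\flat$ be the isomorphism $\bigwedge\fu\to\bigwedge\fu^*$ given
by $\omega$. The \emph{boundaries} of degree one are the elements of $[\fu,\fu]$.
Those of degree two are the sums of elements
$[X,Y]\wedge Z+[Y,Z]\wedge X+[Z,X]\wedge Y$.

\begin{Lemma}\label{bdry}
Let $k\in\{1,2\}$, and let $\xi\in(\bigwedge^k\fu)^T$ be a boundary such that
$\xi^\flat$ is closed. Then $\xi^\flat\in dA^{k-1}$.
\end{Lemma}

\begin{proof}
Let $\theta\in A^k$ be closed. The form $\theta\,\xi^\flat\omega^{n-k}$ is a
linear combination of $\theta(\xi)\,\omega^n$ and, if $k=2$, of
$\omega(\xi)\,\theta\,\omega^{n-1}$. It is zero, since closed forms vanish on
boundaries. Poincar\'e duality gives $[\xi^\flat\omega^{n-k}]=0$, and the Hard
Lefschetz property gives $[\xi^\flat]=0$.
\end{proof}

Part (i) of the next lemma adapts an argument of Benson and Gordon \cite{BG} to
the nilshadow.

\begin{Lemma}\label{struct} $\,$
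\begin{itemize}
\item[(i)] The subspace $\fc$ is non-degenerate. Its orthogonal complement $\fa$
in $\fu_0$ has dimension $b_1(M)\ge2$.
\item[(ii)] $W$ is an isotropic subspace of $\fu_+$. If $\fu$ is not abelian, then
$\dim W\ge2$.
\item[(iii)] For every $\xi\in(\bigwedge^2W)^T$ one has $\xi^\flat\in dA^1$.
\item[(iv)] If $\dim\fc_1\le1$, then $\fc=0$, and hence $dA^1=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
ad (i): An element $X\in\fc\cap\fc^\perp$ is a boundary and is orthogonal to
$[\fu,\fu]$. So $X^\flat$ is closed, and $X=0$ by Lemma \ref{bdry}. Further,
$A^1=\fu_0^*$ and $H^1(A)=(\fu_0/\fc)^*$. Thus $\dim\fa=b_1(M)$. This number is
even, and it is at least $\dim\fg/[\fg,\fg]>0$.

ad (ii): We have $W\perp[\fu,\fu]$. Hence $W$ is isotropic and
$W\cap\fu_0\subset\fc\cap\fc^\perp=0$. If $\fu$ is not abelian, then $W\ne0$. If
$W$ were a line, $T$ would act trivially on it by Lemma \ref{det}.

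ad (iii): For central $Z$, the element $[X,Y]\wedge Z$ is a boundary and $Z^\flat$
is closed. So Lemma \ref{bdry} applies.

ad (iv): We have $\fc=[\fu_0,\fu_0]+\fc_1$, and $\fc_1$ is an ideal of the
nilpotent algebra $\fu_0$. If $\dim\fc_1\le1$, then $\fc_1$ is central in $\fu_0$
and isotropic. It is then orthogonal to $\fc$, hence zero. Now
$\fc=[\fu_0,\fu_0]$ is an ideal of $\fu_0$ with
$\fc\cap Z(\fu_0)\subset\fc\cap\fc^\perp=0$. This forces $\fc=0$.
\end{proof}

\begin{Thm}\label{metab}
If $G/\Gamma$ is Hard Lefschetz and $[\fg,\fg]$ is abelian, then $\fu$ is abelian.
In particular, a symplectic quotient of $\R^k\ltimes_\phi\R^m$ by a lattice is Hard
Lefschetz if and only if $\phi$ is semisimple.
\end{Thm}

\begin{proof}
As $T$ acts trivially on $\fg/[\fg,\fg]$, we have $\fu_+\subset[\fg,\fg]$. On this
subspace the brackets of $\fg$ and $\fu$ agree. Therefore $\fu_+$ is an abelian
ideal of $\fu$. By Lemma \ref{struct}(iv), $\fu_0$ is abelian and $dA^1=0$. By
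(\ref{closed}), $\fu_0$ acts on $\fu_+$ by infinitesimally symplectic maps.

Consider the nilpotent $\fu_0$-module $P=(\bigwedge^2\fu_+)^T$. If
$\fu_0\cdot P\ne0$, then Engel's theorem gives $0\ne\xi\in\fu_0\cdot P$ with
$\fu_0\cdot\xi=0$. Since $\fu_+$ is abelian, the first property makes $\xi$ a
boundary and the second makes $\xi^\flat$ closed. This contradicts Lemma
\ref{bdry}. So $\fu_0$ acts trivially on $P$.

Let $\chi\ne1$ be a weight with weight space $\fu_\chi$. If $\chi^2\ne1$, then
$\fu_0$ acts trivially on $\fu_\chi\otimes\fu_{\chi^{-1}}\subset P\otimes\C$. It
therefore acts on $\fu_\chi$ by scalars, which vanish by nilpotency.

If $\chi^2=1$, we regard $\fu_\chi$ as a real symplectic vector space, and $\fu_0$
acts trivially on $\bigwedge^2\fu_\chi$. For $\dim\fu_\chi>2$ this representation
of $\mathfrak{gl}(\fu_\chi)$ is faithful, so $[\fu_0,\fu_\chi]=0$. For
$\dim\fu_\chi=2$, the space $[\fu_0,\fu_\chi]$ is $t(G)$-invariant and has
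dimension at most one. It is zero by Lemma \ref{det}, because $\chi$ takes the
value $-1$. Hence $\fu$ is abelian.

For $G=\R^k\ltimes_\phi\R^m$, equation (\ref{shadow}) now shows that the adjoint
action of $\fg$ on $\R^m$ is the restriction of $\ad_s$. So $\phi$ is semisimple.
The converse is Theorem \ref{model}(iv).
\end{proof}

\section{A six-dimensional nilpotent Lie algebra}\label{free}
Let $\ff$ be the free two-step nilpotent Lie algebra on three generators. It
underlies Sawai's eight-dimensional solvmanifold, which is formal and Hard
Lefschetz although its nilshadow is not abelian; see \cite{Sawai} and
\cite[Section 9]{K2}. We need it in both of the following sections.

Its Chevalley-Eilenberg complex is $F=\bigwedge(x,p,q,y,r,s)$ with
$$dx=dp=dq=0,\qquad dy=pq,\quad dr=qx,\quad ds=xp .$$
We give $x,r,s$ the bidegrees $(1,1),(1,0),(0,1)$, and $y,p,q$ the respective
opposite ones. The differential preserves the bidegree. Let $F_j$ be the
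subcomplex of bidegree $(j,j)$ and $H_j$ its cohomology. Put
$$e=rp-sq,\quad g=rp+sq,\quad v=rpsq,\quad h=yx,\quad f=h-\tfrac12g,\quad
\vartheta=\tfrac12sr .$$
Then $eg=0$, $g^2=-e^2=2v$ and $pq\,\vartheta=\frac12v$. Both $pq$ and $\vartheta$
annihilate $e$, $g$ and $v$. From $d(rp)=d(sq)=dh=xpq$ and $d(sr)=-xg$ we get
\begin{equation}\label{basic}
de=df=0,\qquad d\vartheta=xf .
\end{equation}

\begin{Lemma}\label{HF} $\,$
\begin{itemize}
\item[(i)] The non-zero spaces $H_j$ have the bases given in Table \ref{TF}.
\item[(ii)] $H_0=\R[e,f]/(4f^2+3e^2,\,e^3)=\R[f]/(f^4)\oplus e\cdot\R[f]/(f^2)$.
In $H_1$ one has $[xf]=[xe^2]=0$.
\item[(iii)] The DGA $F_0$ is formal.
\end{itemize}
\end{Lemma}

\begin{table}[ht]
\centering\small
\caption{The complexes $F_j$}\label{TF}
\begin{tabular}{|r|l|l|l|}\hline\hline
$j$ & basis of $F_j$ & non-zero differentials & basis of $H_j$\\ \hline\hline
$2$ & $x\vartheta$ & & $x\vartheta$\\ \hline
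$1$ & $x,xe,xg,xv,\vartheta,h\vartheta$ &
$d\vartheta=-\frac12xg,\ d(h\vartheta)=\frac12xv$ & $x,xe$\\ \hline
$0$ & $1,e,g,v,h,he,hg,hv,$ & $dh=xpq,\ dg=2xpq,$ & $1,e,f,$\\
 & $xpq,y\vartheta$ & $d(y\vartheta)=\frac12(v+hg)$ & $e^2,ef,e^2f$\\ \hline
$-1$ & $y,ye,yg,yv,pq,hpq$ & $dy=pq,\ d(yg)=-2hpq$ & $ye,ye^2$\\ \hline
$-2$ & $ypq$ & & $ypq$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
ad (i): The monomials in $p,q,r,s$ whose bidegree lies on the diagonal are
$1,rp,sq,rpsq,pq,sr$. Multiplying them by $1,x,y,h$ gives the second column. The
third follows from the formulas above. For the last, note that $ef=he$ and
$e^2f=-2hv$.

ad (ii): We have $e^3=0$ and $4f^2+3e^2=-8\,d(y\vartheta)$. These two polynomials
form a regular sequence with six-dimensional quotient, and $e,f$ generate $H_0$.
The other claims follow from this and the table.

ad (iii): The Koszul complex of this regular sequence is a free DGA. It maps
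quasi-isomorphically both to $F_0$ and to $H_0$.
\end{proof}

\section{Solvmanifolds up to dimension ten}
In this section $M=G/\Gamma$ is a Hard Lefschetz solvmanifold of dimension at most
ten whose nilshadow is not abelian. We keep the notation of Section \ref{general}.

\begin{Prop}\label{czero}
One has $\fc=0$.
\end{Prop}

\begin{proof}
Assume $\fc\ne0$. Lemma \ref{struct} gives $\dim\fc_1\ge2$, $\dim\fu_+\le6$ and
$\dim W\in\{2,3\}$. The bracket maps $(\bigwedge^2(\fu_+/W))^T$ onto $\fc_1$.

Suppose that $W$ is Lagrangian in $\fu_+$, so that $\fu_+/W\cong W^*$. Then
$\bigwedge^2W^*$ is a line if $\dim W=2$. If $\dim W=3$, it is isomorphic to $W$ by
Lemma \ref{det} and has no invariants. Both cases contradict $\dim\fc_1\ge2$.
Therefore
$$\dim\fu_+=6,\qquad \dim W=\dim\fc=2,\qquad \fc_1=\fc .$$
Choose $T$-invariant planes $U,R$ with $\fu_+=U\oplus R\oplus W$ and
$W^\perp=\fu_0\oplus R\oplus W$. The plane $R$ is non-degenerate, and
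$[\fu,\fu]\subset W^\perp$. As $T$ has determinant one on $U\cong W^*$ and on $R$,
both $[U,U]$ and $[R,R]$ lie in $\fc$. For $Z\in\fc$, the map $\ad\,Z$ is nilpotent
on $(R\oplus W)/W$, hence traceless. So (\ref{closed}) gives $[R,R]\perp\fc$, which
means $[R,R]=0$.

Let $\xi$ span $\bigwedge^2W$. By Lemmas \ref{det} and \ref{struct}(iii),
$\xi^\flat=d\zeta$ for some $\zeta\in A^1$. The kernel of $\xi^\flat$ is $W^\perp$.
So $\zeta$ vanishes on $[\fu,W^\perp]$, but not on $Z_1:=[P,Q]$, where $P,Q$ is a
basis of $U$. Let $Z_2$ span $\fc\cap\ker\zeta$. For $X\in U$ and $Y\in R$, the
$\fu_0$-component of $[X,Y]$ is then $\beta(X,Y)Z_2$, where $\beta$ is a
$T$-invariant bilinear form.

We have $\beta\neq0$, since $\fc_1=\fc$. If $\beta$ had rank one, then $W$ would
have codimension one in the rational $t(G)$-invariant space
$\{X\in\fu_+\mid[X,\fu_+]\subset\fu_+\}$. By Lemma \ref{det}, $\fu_+$ would then
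contain a fixed vector of $T$. So $\beta$ is non-degenerate, and $U$ and $R$ have
the same weights $\chi^{\pm1}\ne1$.

Next we claim that $[U,R]\subset\R Z_2\oplus W$. The $R$-components of the elements
of $[U,R]$ form a $T$-invariant subspace $R'\subset R$. It is proper, since
otherwise $R\subset[\fu,R]+W$, against the nilpotency of $\fu/W$. If $\chi^3=1$,
then $R$ is irreducible over $\R$. If $\chi^3\ne1$, then $U\otimes R$ and $R$ have
no common weight. In either case $R'=0$, as claimed.

Thus $R$ has a basis $P',Q'$ such that, modulo $W$,
$$[P,Q']\equiv Z_2,\qquad [Q,P']\equiv-Z_2,\qquad [P,P']\equiv[Q,Q']\equiv0 .$$
Put $C=\ad\,Z_1$ and $D=\ad\,Z_2$. Write $CP\equiv a_{11}P'+a_{21}Q'$ and
$CQ\equiv a_{12}P'+a_{22}Q'$ modulo $W$. The Jacobi identities for $(P,Q,P')$,
$(P,Q,Q')$ and $(P,Q,Z_1)$ give
$$CP'=DP,\qquad CQ'=DQ,\qquad a_{11}+a_{22}=0 .$$
Let $\Omega=\omega(Z_1,Z_2)$. Applying (\ref{closed}) to $(P,Q',Z_1)$, $(Q,P',Z_1)$
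and $(P,Q,Z_2)$, we obtain
\begin{align*}
\Omega&=\omega(CP,Q')-\omega(DQ,P),\\
\Omega&=\omega(DP,Q)-\omega(CQ,P'),\\
\Omega&=\omega(DQ,P)-\omega(DP,Q).
\end{align*}
Their sum is $3\Omega=(a_{11}+a_{22})\,\omega(P',Q')=0$. This is impossible, since
$\fc$ is non-degenerate.
\end{proof}

\begin{Thm}\label{ten}
The nilshadow of $M$ is $\ff\oplus\R^2$ or $\ff\oplus\R^4$, and $M$ is formal.
\end{Thm}

\begin{proof}
By Proposition \ref{czero} and Lemma \ref{struct}, we have $\fu_0=\fa$,
$\dim\fu_+\le8$ and $(\bigwedge^2W)^T=0$. Let $\chi_1,\dots,\chi_l$ be the weights
of $W$, listed with multiplicity. They are non-trivial, their product is $1$, and
$\chi_i\chi_j\ne1$ for $i\ne j$. Hence $l\in\{3,4\}$.

We also have $\chi_i^2\ne1$. Otherwise $\chi_i$ has multiplicity one in $W$, and
its weight space is a real $t(G)$-invariant line, contradicting Lemma \ref{det}.
As $\overline{\chi_i}$ is a weight of $W$ too, no $\chi_i$ is unitary.

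Choose a $T$-invariant decomposition $\fu_+=V\oplus E\oplus W$ with
$E\oplus W=\fu_+\cap W^\perp$. The weights of $V$ are the $\chi_i^{-1}$. None of
them is a weight of $W$.

\textbf{Case A:} $l=4$. Here $E=0$. Since $W\subset[\fa,V]+[V,V]$, each $\chi_k$
equals $(\chi_i\chi_j)^{-1}$ for some $i\ne j$. If $k\notin\{i,j\}$, the fourth
weight would be trivial. So $\chi_k^{-2}$ is a weight of $W$ for every $k$. Since
the $\chi_k$ are not unitary, iteration gives infinitely many weights. This case
does not occur.

\textbf{Case B:} $l=3$. Either $E$ is a symplectic plane with weights
$\psi^{\pm1}$, or $E=0$, in which case we put $\psi=1$. Since $W$ and $\fu_+$ are
rational, $\mathrm{Gal}(\overline\Q/\Q)$ permutes the weights of each of $W$, $V$
and $E$. It fixes no $\chi_i$, because a fixed weight has values $\pm1$. So the
$\chi_i$ are distinct, and some Galois automorphism permutes them cyclically. Its
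square $\kappa$ does the same and fixes $\psi$. We claim that for integers $m,n_i$
\begin{equation}\label{indep}
\psi^m=\chi_1^{n_1}\chi_2^{n_2}\chi_3^{n_3}\quad\Longrightarrow\quad
n_1=n_2=n_3\ \text{ and }\ \psi^m=1 .
\end{equation}
Multiplying the equation by its images under $\kappa$ and $\kappa^2$ gives
$\psi^{3m}=1$. The triples $(n_i)$ for which $\prod\chi_i^{n_i}$ has finite order
span a subspace of $\Q^3$ that is invariant under cyclic permutation. It contains
$(1,1,1)$ but not $(1,0,0)$. As $\Q^3/\Q(1,1,1)$ is irreducible, this subspace is
$\Q(1,1,1)$, and (\ref{indep}) follows.

Put $\fb=\fa\oplus E$. By (\ref{indep}), the six weights $\chi_i^{\pm1}$ have
multiplicity one in $\fu$, and
$$[\fb,\fb]\subset\fb,\qquad [E,V]=0,\qquad [V,V]\subset W .$$
Further, $\fa$ acts nilpotently on the one-dimensional weight spaces of $V$, so
$[\fa,V]=0$. Thus $\fu$ is the direct sum of the ideals $\fb$ and $V\oplus W$. From
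$W\subset[\fu,\fu]$ we get $V\oplus W\cong\ff$. From
$Z(\fb)\cap[\fb,\fb]\subset\fb\cap W=0$ we see that $\fb$ is abelian.

Finally, (\ref{indep}) gives $A=(\bigwedge\fb^*)^T\otimes(\bigwedge\ff^*)^T$. The
first factor has zero differential. By (\ref{indep}) with $m=0$, the
complexification of the second is $F_0\otimes\C$. Formality is not affected by
extension of scalars \cite[Theorem 12.1]{Sul}, so $A$ is formal by Lemma
\ref{HF}(iii).
\end{proof}

Theorem \ref{B} follows from Theorems \ref{model}(iv), \ref{metab} and \ref{ten}.

\section{Twenty-dimensional solvmanifolds}
This section uses Section \ref{free} but not the nilshadow. We take three copies of
$F$, indexed by $i\in\Z/3$, and couple them. Let $\fn$ be the $18$-dimensional
two-step nilpotent Lie algebra given by $dx_i=dp_i=dq_i=0$ and
\begin{equation}\label{n}
dy_i=p_iq_i+x_{i+1}x_{i+2},\qquad dr_i=q_ix_i,\qquad ds_i=x_ip_i .
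\end{equation}
We write $e_i,f_i,h_i,\vartheta_i$ for the forms of Section \ref{free} in the
$i$-th copy. With $\tau=x_1x_2x_3$, the equations (\ref{basic}) become
\begin{equation}\label{basic2}
de_i=0,\qquad df_i=\tau,\qquad d\vartheta_i=x_if_i .
\end{equation}

Let $\lambda,\mu\in\R^3$ satisfy $\sum_i(\lambda_i+\mu_i)=0$. Let $\Delta$ be the
derivation of $\bigwedge\fn^*$ that multiplies a generator of bidegree $(k,l)$ in
the $i$-th copy by $k\lambda_i+l\mu_i$. It commutes with $d$. We define a
$20$-dimensional Lie algebra $\fg$ by adjoining two closed generators
$\alpha_1,\alpha_2$ and using the differential
$$\theta\longmapsto d\theta+\alpha_1\,\Delta\theta,\qquad\theta\in\fn^* .$$
The corresponding simply-connected group $G_{\lambda,\mu}=(\R\ltimes N)\times\R$ is
completely solvable.

We call $(\lambda,\mu)$ \emph{generic} if a relation
$\sum_i(k_i\lambda_i+l_i\mu_i)=0$ with integers $|k_i|,|l_i|\le2$ holds only when
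all six integers are equal.

\begin{Thm}\label{main} $\,$
\begin{itemize}
\item[(i)] There are generic $(\lambda,\mu)$ such that $G_{\lambda,\mu}$ contains a
lattice.
\end{itemize}
For generic $(\lambda,\mu)$ and any lattice $\Gamma$, the solvmanifold
$M=G_{\lambda,\mu}/\Gamma$ has the following properties.
\begin{itemize}
\item[(ii)] Its Poincar\'e polynomial is $(1+t)^2$ times
$$1+5t^2+15t^4+32t^6+47t^8+2t^9+47t^{10}+32t^{12}+15t^{14}+5t^{16}+t^{18}.$$
\item[(iii)] If $c_1+c_2+c_3=0$ and $c_1c_2c_3\ne0$, then
$\alpha_1\alpha_2+\sum_ic_if_i$ is a symplectic form with the Hard Lefschetz
property.
\item[(iv)] $M$ is not formal.
\end{itemize}
\end{Thm}

The four parts are proved in the next four subsections.

\subsection{Existence of a lattice}
We use units of a number field, as in the classical constructions of Anosov
automorphisms of nilmanifolds \cite{Smale}. Let $K=\Q(\cos\frac{2\pi}7)$ and
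$L=K(\sqrt2)$. The field $L$ is totally real. Its Galois group is generated by an
element $\sigma$ of order three that fixes $\sqrt2$, and by the involution
$b\mapsto\bar b$ that fixes $K$.

For a totally positive unit $\varepsilon$ of $L$, put
$\lambda_i=\ln\sigma^i(\varepsilon)$ and $\mu_i=\ln\sigma^i(\bar\varepsilon)$. By
Dirichlet's unit theorem, these vectors form a lattice in the hyperplane
$\sum(\lambda_i+\mu_i)=0$. The non-generic vectors lie in finitely many proper
subspaces of this hyperplane. So we can choose $\varepsilon$ such that
$(\lambda,\mu)$ is generic.

On the rational vector space $K\oplus L\oplus K\oplus L$, define the bracket of
$(a,b,a_0,b_0)$ and $(a',b',a_0',b_0')$ to be
$$\big(0,\ 0,\ \sigma(a)\sigma^2(a')-\sigma^2(a)\sigma(a')
+\sqrt2\,(b\bar b'-\bar bb'),\ ab'-a'b\big).$$
The linear forms
\begin{align*}
x_i&=\sigma^i(a),& p_i&=\sqrt2\,\sigma^i(b),& q_i&=\sigma^i(\bar b),\\
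y_i&=-\sigma^i(a_0),& r_i&=\sigma^i(\bar b_0),& s_i&=-\sqrt2\,\sigma^i(b_0)
\end{align*}
are coordinates on its extension to $\R$. With the convention
$d\theta(X,Y)=-\theta([X,Y])$, they satisfy (\ref{n}). We have thus found a rational
form of $\fn$.

Identify $N$ with $\fn$, with the product $X+Y+\frac12[X,Y]$. In terms of the rings
of integers,
$$\Gamma_N=\mathcal O_K\oplus\mathcal O_L\oplus\tfrac12\mathcal O_K\oplus
\tfrac12\mathcal O_L$$
is a subgroup, and it is a lattice in $N$. The element $1\in\R$ multiplies the
vector dual to a generator of bidegree $(k,l)$ in the $i$-th copy by
$\exp(-k\lambda_i-l\mu_i)$. So it acts on $N$ by
$$(a,b,a_0,b_0)\longmapsto\big((\varepsilon\bar\varepsilon)^{-1}a,\ \varepsilon b,\
\varepsilon\bar\varepsilon\,a_0,\ \bar\varepsilon^{-1}b_0\big),$$
and this map sends $\Gamma_N$ onto itself. Hence $(\Z\ltimes\Gamma_N)\times\Z$ is a
lattice in $G_{\lambda,\mu}$, and (i) is proved.

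\subsection{Cohomology}
By Hattori's theorem \cite{Hat}, the Chevalley-Eilenberg complex of a completely
solvable group maps quasi-isomorphically to the de Rham algebra of each quotient by
a lattice. Extend $\Delta$ by $\Delta\alpha_1=\Delta\alpha_2=0$. It is then the Lie
derivative along the vector dual to $\alpha_1$. By Cartan's formula, its eigenspaces
for non-zero eigenvalues are acyclic. By genericity, its kernel is
$$\textstyle\bigwedge(\alpha_1,\alpha_2)\otimes B,\qquad
B=\bigoplus_{j=-2}^2B_j,\qquad B_j=F_j\otimes F_j\otimes F_j .$$
This DGA is therefore a model of $M$.

On $B$ we have $d=d'+d''$, where $d'$ is the differential of
$F\otimes F\otimes F$ and $d''=\sum_ix_{i+1}x_{i+2}\,\partial/\partial y_i$. The
first map preserves $B_j$, and the second sends $B_j$ to $B_{j+1}$. So $B$ is a
double complex.

For $I\subset\{1,2,3\}$, put $n_i=1$ if $i\in I$ and $n_i=3$ otherwise. Define
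$e_I=\prod_{i\in I}e_i$ and
$$R_I=\R[f_1,f_2,f_3]/(f_1^{n_1+1},f_2^{n_2+1},f_3^{n_3+1}),\qquad
\rho_I=(f_1f_2+f_2f_3+f_3f_1)\prod_if_i^{n_i-1}.$$
For $P\in R_I$, let $\int P$ be the coefficient of $\prod_if_i^{n_i}$. Let
$\ell_I(P)$ be the sum of the coefficients of the three linear monomials
$f_1,f_2,f_3$. Then
\begin{equation}\label{dual}
\ell_I(P)=\textstyle\int P\rho_I .
\end{equation}

\begin{Prop}\label{HB} $\,$
\begin{itemize}
\item[(i)] There is an isomorphism
$H^{\mathrm{even}}(B)\cong\bigoplus_Ie_I\cdot(\ker\ell_I/\R\rho_I)$. It commutes with
multiplication by $\sum c_if_i$ whenever $\sum c_i=0$.
\item[(ii)] $H^{\mathrm{odd}}(B)=H^9(B)$ is two-dimensional, and
$[\tau\vartheta_1\vartheta_2\vartheta_3]\ne0$.
\end{itemize}
\end{Prop}

\begin{proof}
The spectral sequence of the filtration by the subcomplexes $\bigoplus_{k\ge j}B_k$
has $E_1^j=H_j\otimes H_j\otimes H_j$, and $d_1$ is induced by $d''$.

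Define the \emph{excess} of a monomial as the number of its factors $x_i,p_i,q_i$
minus the number of its factors $y_i,r_i,s_i$. The differential $d$ raises the excess
by three, and so do all differentials of the spectral sequence. By Table \ref{TF},
$E_1^j$ has excess $3,-3,0,3,-3$ for $j=-2,-1,0,1,2$ respectively. Since the
differentials also raise $j$, the only ones that can be non-zero are
$$E_1^{-1}\xrightarrow{\ d_1\ }E_1^0\xrightarrow{\ d_1\ }E_1^1 .$$

By Lemma \ref{HF}, $E_1^0=\bigoplus_Ie_IR_I$. The space $E_1^1$ has the basis
$\{\tau e_I\}$ and is annihilated by the $f_i$. From $d''e_i=0$ and $d''f_i=\tau$ we
get
$$d_1(e_IP)=\ell_I(P)\,\tau e_I .$$
So the second map is onto, with kernel $\bigoplus_Ie_I\ker\ell_I$.

The space $E_1^{-1}$ has the basis $y_1y_2y_3\,e_I\prod_{i\notin I}e_i^2$. We have
$$d''(y_1y_2y_3)=-(h_1h_2+h_2h_3+h_3h_1),$$
and in $E_1^0$ we have $h_ie_i=f_ie_i$ and $e_i^2=-\frac43f_i^2$. Hence $d_1$ sends
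the basis element with index $I$ to a non-zero multiple of $e_I\rho_I$. In
particular, the first map is injective.

It follows that $E_\infty^{\pm1}=0$, and that $E_\infty^0$ is the space in (i), which
lies in even degrees. The spaces $E_\infty^{\pm2}=B_{\pm2}$ are lines in degree nine,
and $B_2$ is spanned by $\tau\vartheta_1\vartheta_2\vartheta_3$. Finally, if
$\sum c_i=0$, multiplication by $\sum c_if_i$ is an endomorphism of the double
complex. It therefore commutes with the identification
$H^{\mathrm{even}}(B)=E_\infty^0$.
\end{proof}

In the variable $t^2$, the Poincar\'e polynomial $(1+2t^2+2t^4+t^6)^3$ of $E_1^0$ has
the coefficients $1,6,18,35,48,48,35,18,6,1$. To obtain that of $B$, we subtract
$(t^2+t^{10})(1+t^2)^3$ and add $2t^9$. This proves Theorem \ref{main}(ii).

\subsection{The Hard Lefschetz property}
Let $\omega=\sum c_if_i$ with $c_i$ as in Theorem \ref{main}(iii). It is closed by
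(\ref{basic2}). It is non-degenerate on $\fn$, because
$f_i=y_ix_i-\frac12r_ip_i-\frac12s_iq_i$. So $\alpha_1\alpha_2+\omega$ is symplectic,
and it suffices to show that $(H^*(B),\omega)$ is Hard Lefschetz. The odd cohomology
lies in the middle degree and imposes no condition.

Fix $I$ and put $\nu=n_1+n_2+n_3=9-2|I|\ge3$. Let $R_I^k$ be the part of $R_I$ of
polynomial degree $k$. The elements of $e_IR_I^k$ have degree $9-(\nu-2k)$ in $B$. By
Proposition \ref{HB}, we must show for $k<\nu/2$ that $\omega^{\nu-2k}$ maps the part
of degree $k$ of $\ker\ell_I/\R\rho_I$ isomorphically to its part of degree $\nu-k$.

Identify $R_I$ with the cohomology of $\C P^{n_1}\times\C P^{n_2}\times\C P^{n_3}$ in
such a way that the $c_if_i$ are the hyperplane classes. Then $\omega$ is a K\"ahler
class. For $k\ne1$, the map in question is
$\omega^{\nu-2k}\colon R_I^k\to R_I^{\nu-k}$, which is bijective by the classical Hard
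Lefschetz theorem.

For $k=1$, equation (\ref{dual}) shows that $R_I^{\nu-1}/\R\rho_I$ is dual to the
plane $\Pi=R_I^1\cap\ker\ell_I$. So we need the form
$(P,P')\mapsto\int PP'\omega^{\nu-2}$ to be non-degenerate on $\Pi$. Up to a non-zero
factor, its value on $P=\sum a_ic_if_i$ and $P'=\sum a_i'c_if_i$ is
$$\Big(\sum n_ia_i\Big)\Big(\sum n_ia_i'\Big)-\sum n_ia_ia_i' .$$
For $P=P'=\omega$ this equals $\nu(\nu-1)>0$. The orthogonal complement of $\omega$ is
given by $\sum n_ia_i=0$, and there the form is negative definite. Hence it is
non-degenerate on every subspace that contains $\omega$. Since
$\ell_I(\omega)=\sum c_i=0$, the plane $\Pi$ is such a subspace. This proves (iii).

\subsection{Non-formality}\label{nonformal}
Consider the following elements of $B_1$:
$$\eta_i=x_{i+1}x_{i+2}\vartheta_i,\qquad \zeta_i=x_i\vartheta_{i+1}\vartheta_{i+2},
\qquad\Theta=\vartheta_1\vartheta_2\vartheta_3 .$$
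By (\ref{basic2}), they satisfy
$$d\eta_i=\tau f_i,\qquad d\zeta_i=f_{i+2}\eta_{i+1}-f_{i+1}\eta_{i+2},\qquad
d\Theta=f_1\zeta_1+f_2\zeta_2+f_3\zeta_3 .$$
Since $x_i^2=0$, we also have
$$\tau\eta_i=\tau\zeta_i=\eta_i\eta_j=0,\qquad \eta_i\zeta_j=\delta_{ij}\,\tau\Theta .$$
Therefore the following six elements of $B$ are closed:
\begin{align*}
u_1&=f_1^2-2\eta_1,& w_1&=f_1^3-3f_1\eta_1,\\
u_2&=f_2-f_1,& w_2&=f_1u_2+\eta_1-\eta_2,\\
u_3&=f_3-f_1,& w_3&=f_1u_3+\eta_1-\eta_3 .
\end{align*}
Put $z_1=\zeta_1+\zeta_2+\zeta_3$, $z_2=f_1\zeta_2$ and $z_3=f_1\zeta_3$. Multiplying
out, we find
\begin{align*}
u_2w_3-u_3w_2&=(f_2-f_3)\eta_1+(f_3-f_1)\eta_2+(f_1-f_2)\eta_3=dz_1,\\
u_3w_1-u_1w_3&=f_1(f_1\eta_3-f_3\eta_1)=dz_2,\\
u_1w_2-u_2w_1&=f_1(f_2\eta_1-f_1\eta_2)=dz_3 .
\end{align*}
The $z_i$ have degrees $5,7,7$, and $H^5(B)=H^7(B)=0$ by Proposition \ref{HB}(ii).
Moreover,
$$u_1z_1+u_2z_2+u_3z_3=f_1(f_1\zeta_1+f_2\zeta_2+f_3\zeta_3)-2\tau\Theta
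=d(f_1\Theta)-3\tau\Theta ,$$
which is not exact by the same proposition. Thus $B$ satisfies the hypotheses of Lemma
\ref{massey}. Taking $C=\bigwedge(\alpha_1,\alpha_2)$, we see that $M$ is not formal.
This completes the proof of Theorem \ref{main}. \qed

\section{Relations between the K\"ahler properties}
It remains to pass to higher dimensions.

\begin{proof}[Proof of Theorem \ref{A}]
Write $2n=18+b+2k$ with $k\ge0$, and take $(\lambda,\mu)$ and $\Gamma_N$ from the proof
of Theorem \ref{main}(i). Choose a positive integer multiple $c$ of
$\ln\frac{3+\sqrt5}2$ that exceeds the absolute values of all eigenvalues of $\Delta$ on
$\bigwedge\fn^*$. Let $t\in\R$ act on $N$ as before, and on each of $k$ planes by
$\mathrm{diag}(\exp(ct),\exp(-ct))$. Put
$$G=\big(\R\ltimes(N\times\R^{2k})\big)\times\R^{b-1}.$$
This group is completely solvable. It has a lattice, because the action of $1\in\R$ on
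each plane is conjugate to a power of
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.

By Hattori's theorem and the choice of $c$, each quotient has the model
$\bigwedge(\R^b)^*\otimes C'\otimes B$. Here $C'$ is the algebra of $\R$-invariant
elements of $\bigwedge(\R^{2k})^*$, with zero differential. It has no elements of degree
one, so $b_1=b$.

The sum of the area forms of the $k$ planes lies in $C'$. Its Lefschetz isomorphisms on
$\bigwedge(\R^{2k})^*$ commute with the action of $\R$, so $C'$ is Hard Lefschetz.
Adding this form, a constant symplectic form on $\R^b$ and $f_1+f_2-2f_3$, we obtain an
invariant symplectic form with the Hard Lefschetz property. The quotient is not formal
by Section \ref{nonformal} and Lemma \ref{massey}.
\end{proof}

The Hard Lefschetz property forces the Betti numbers of odd degree to be even. Table
\ref{TK} shows that, on symplectic solvmanifolds, this is the only relation between the
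three properties. All rows except the fourth are taken from \cite{Bock}, where the
examples and their sources are described. Here $KT$ is the Kodaira-Thurston manifold,
and $G_{6.78}$ is a six-dimensional completely solvable group.

\begin{table}[ht]
\centering
\caption{K\"ahler properties of symplectic solvmanifolds}\label{TK}
\begin{tabular}{|c|c|c|c|}\hline\hline
formal & Hard Lefschetz & all $b_{2i+1}$ even & example\\ \hline\hline
yes & yes & yes & torus\\ \hline
yes & no & yes & $G_{6.78}/\Gamma\times G_{6.78}/\Gamma$\\ \hline
yes & no & no & $G_{6.78}/\Gamma$\\ \hline
no & yes & yes & $G_{\lambda,\mu}/\Gamma$ (Theorem \ref{main})\\ \hline
no & no & yes & $KT\times KT$\\ \hline
no & no & no & $KT$\\ \hline
\end{tabular}
\end{table}

\begin{Rem}
By Theorems \ref{A} and \ref{B}, the least dimension of a non-formal Hard Lefschetz
solvmanifold is at least $12$ and at most $20$. We have not determined its exact value.
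\end{Rem}

\begin{thebibliography}{99}
\bibitem{AG} A.~Andrada, A.~Garrone: \textit{Symplectic solvmanifolds not satisfying the
hard-Lefschetz condition}, arXiv:2505.08113.
\bibitem{Baues} O.~Baues: \textit{Infra-solvmanifolds and rigidity of subgroups in
solvable linear algebraic groups}, Topology \textbf{43} (2004), 903--924.
\bibitem{BFM} G.~Bazzoni, M.~Fern\'andez, V.~Mu\~noz: \textit{Formality and the Lefschetz
property in symplectic and cosymplectic geometry}, arXiv:1504.02451.
\bibitem{BG} C.~Benson, C.~S.~Gordon: \textit{K\"ahler structures on compact
solvmanifolds}, Proc.\ Amer.\ Math.\ Soc.\ \textbf{108} (1990), 971--980.
\bibitem{Bock} Ch.~Bock: \textit{On low-dimensional solvmanifolds}, Asian J.\ Math.\
\textbf{20} (2016), 199--262; arXiv:0903.2926.
\bibitem{Cav} G.~R.~Cavalcanti: \textit{The Lefschetz property, formality and blowing up
in symplectic geometry}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{359} (2007), 333--348.
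\bibitem{CFM} G.~R.~Cavalcanti, M.~Fern\'andez, V.~Mu\~noz: \textit{Symplectic
resolutions, Lefschetz property and formality}, Adv.\ Math.\ \textbf{218} (2008),
576--599.
\bibitem{CM} S.~Console, M.~Macr\`{\i}: \textit{Lattices, cohomology and models of six
dimensional almost abelian solvmanifolds}, arXiv:1206.5977.
\bibitem{FHT} Y.~F\'elix, S.~Halperin, J.-C.~Thomas: \textit{Rational Homotopy Theory},
Springer (2001).
\bibitem{Hat} A.~Hattori: \textit{Spectral sequence in the de Rham cohomology of fibre
bundles}, J.\ Fac.\ Sci.\ Univ.\ Tokyo Sect.\ I \textbf{8} (1960), 289--331.
\bibitem{IRTU} R.~Ib\'a\~nez, Yu.~Rudyak, A.~Tralle, L.~Ugarte: \textit{On certain
geometric and homotopy properties of closed symplectic manifolds}, Topology Appl.\
\textbf{127} (2003), 33--45.
\bibitem{K1} H.~Kasuya: \textit{Formality and hard Lefschetz property of aspherical
manifolds}, Osaka J.\ Math.\ \textbf{50} (2013), 439--455.
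\bibitem{K2} H.~Kasuya: \textit{Minimal models, formality and hard Lefschetz properties
of solvmanifolds with local systems}, J.\ Differential Geom.\ \textbf{93} (2013),
269--297; arXiv:1009.1940.
\bibitem{Mac} M.~Macr\`{\i}: \textit{Cohomological properties of unimodular six
dimensional solvable Lie algebras}, arXiv:1111.5958.
\bibitem{May} J.~P.~May: \textit{Matric Massey products}, J.\ Algebra \textbf{12} (1969),
533--568.
\bibitem{Rag} M.~S.~Raghunathan: \textit{Discrete Subgroups of Lie Groups}, Springer
(1972).
\bibitem{Sawai} H.~Sawai: \textit{A construction of lattices on certain solvable Lie
groups}, Topology Appl.\ \textbf{154} (2007), 3125--3134.
\bibitem{Smale} S.~Smale: \textit{Differentiable dynamical systems}, Bull.\ Amer.\
Math.\ Soc.\ \textbf{73} (1967), 747--817.
\bibitem{Sul} D.~Sullivan: \textit{Infinitesimal computations in topology}, Publ.\ Math.\
Inst.\ Hautes \'Etudes Sci.\ \textbf{47} (1977), 269--331.
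\end{thebibliography}
\end{document}
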